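\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Sq}{\mathrm{S}}
\newcommand{\db}{\partial_{\overline z}}
\newcommand{\dbi}{\partial_{\overline z}^{-1}}
\newcommand{\di}{\partial_{z}^{-1}}
\newcommand{\ol}{\overline}
\newcommand{\LL}{L^4_{z,k}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of a nonlinear Plancherel theorem]
{A short proof of the Plancherel theorem for a two--dimensional
scattering transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the scattering transform that linearises the defocussing
Davey--Stewartson system. Astala, Faraco and Rogers proved that it is
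locally Lipschitz from $H^{s,s}(\R^2)$ to $L^2(\R^2)$ for $0<s<1$, and so
extended the Plancherel identity of Beals and Coifman to these spaces.
Nachman, Regev and Tataru later reached $L^2(\R^2)$ by concentration
compactness. Here we deduce the first theorem from the Hausdorff--Young
and Hardy--Littlewood--Sobolev inequalities, with the help of an
integrating factor. One further lemma gives the Lipschitz bound and the
identity on all of $L^2(\R^2)$. The growth of the Lipschitz constant is
explicit in both cases.
\end{abstract}

\maketitle

\section{Introduction}

On the Schwartz class, the Fourier transform
$$
\widehat F(k)=\frac1{2\pi}\int_{\R^2}F(z)\,e^{-ik\cdot z}\,dz
$$
satisfies $\|\widehat F\|_2=\|F\|_2$. When applied to a difference, this
identity becomes a Lipschitz bound, and it is the bound that carries the
transform to rougher functions. For a nonlinear transform, the identity
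and the bound are separate problems.

We study them for the scattering transform $\FF$ of Fokas and Ablowitz
\cite{FA}, whose definition is recalled below. The identity
$\|\FF[q]\|_2=\|q\|_2$ is due to Beals and Coifman \cite{BC} for Schwartz
potentials. It was extended by Sung \cite{S} to $L^1\cap L^\infty$, by
Brown \cite{B} to a small ball of $L^2$, and by Perry \cite{P} to
$H^{1,1}$, where
$$
\|F\|_{H^{s,s}}=\max\big\{\|F\|_2,\ \||\cdot|^s\widehat F\|_2,\
\||\cdot|^sF\|_2\big\}.
$$
Astala, Faraco and Rogers \cite{AFR} reached every $s\in(0,1)$ by proving
that
\begin{equation}\label{afr}
\|\FF[q_2]-\FF[q_1]\|_2\le
C(s,\|q_1\|_{H^{s,s}})\,C(s,\|q_2\|_{H^{s,s}})\,\|q_2-q_1\|_{H^{s,s}}
\end{equation}
with a locally bounded function $C(s,t)$. They expand $\FF$ to an order
that depends on~$s$. The terms of the expansion are handled by Brown's
multilinear inequality, and the remainder by Fredholm theory and a decay
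estimate that rests on interpolation and the fractional Leibniz rule.
Brown, Ott and Perry \cite{BOP} developed this method to obtain weighted
Sobolev bounds for $\FF[q]$. Finally, Nachman, Regev and Tataru
\cite{NRT} proved, among other things, that $\FF$ is Lipschitz on bounded
subsets of $L^2$. They need no expansion. Instead they prove a pointwise
bound for fractional integrals by Littlewood--Paley decomposition, and a
uniform resolvent bound by induction on energy and profile
decompositions.

Here we give a short proof of \eqref{afr}, with $C(s,t)=Ce^{Ct/s}$ and
with the smaller norm $\|q_2-q_1\|_2$ on the right. We keep two ideas
from \cite{NRT}: the scattering solutions are measured in $L^4$ of both
variables, and a Cauchy transform is moved onto the potential in the
integral that defines $\FF$. Perry's lectures
\cite[Lemma 3.13 and Proposition 3.14]{P2} use the methods of \cite{NRT}
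to streamline the case $H^{1,1}$, and his argument is the closest to
ours. The simplification is that both estimates needed for this scheme
have direct proofs of a few lines. One follows from the Hausdorff--Young
and Hardy--Littlewood--Sobolev inequalities. The other, the resolvent
bound, comes from the integrating factor of the Bers--Vekua similarity
principle \cite{V}. This bound depends only on the modulus of the
potential, and so it is automatically uniform in the spectral parameter.
Thus we use no multilinear expansion, no decay estimate for the
operators, no frequency decomposition, and neither Fredholm theory nor
any other compactness argument.

In the second section we define $\FF$ and, for completeness, prove the
identity for Schwartz potentials. The third section contains the two
estimates and the proof of \eqref{afr}. In the fourth, which is not
needed for \eqref{afr}, we modify one step to recover the $L^2$ Lipschitz
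bound of \cite{NRT}, now with a constant of explicit growth. Throughout,
$C$ and $c$ denote positive absolute constants.

\section{The identity for Schwartz potentials}

We identify $\R^2$ with $\C$ and write
$e_k(z)=e^{i(\ol kz+k\ol z)/2}=e^{ik\cdot z}$. The Cauchy transforms
$\dbi$ and $\di$ are the convolutions with $\frac1{\pi z}$ and
$\frac1{\pi\ol z}$. By the Hardy--Littlewood--Sobolev inequality
\cite[Chapter V]{St},
\begin{equation}\label{hls}
\big\||\cdot|^{\alpha-2}*F\big\|_r\le C_{t,r}\|F\|_t,\qquad
\tfrac1r=\tfrac1t-\tfrac\alpha2,\quad 1<t<r<\infty,
\end{equation}
they map $L^{4/3}$ to $L^4$. Splitting the kernel at $|z|=1$ and using
H\"older's inequality, we also have
\begin{equation}\label{sup}
\|\dbi F\|_\infty\le Cs^{-1}\big(\|F\|_p+\|F\|_{p'}\big),\qquad
\tfrac1p=\tfrac12-\tfrac s4,\quad 0<s\le1.
\end{equation}
For $F\in L^p\cap L^{p'}$, it follows by density that $\dbi F$ lies in
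the space $C_0$ of continuous functions vanishing at infinity. By
Liouville's theorem it is the only solution of $\db w=F$ in $C_0$.

Let $q$ be a Schwartz function. With the normalisation of \cite{AFR,S},
the scattering solutions $u_1(z,k)$ and $u_2(z,k)$ are determined by
\begin{equation}\label{scat}
\db u_1=e_{-k}q\,\ol{u_2},\qquad \db u_2=e_{-k}q\,\ol{u_1},\qquad
u_1(\cdot,k)-1,\ u_2(\cdot,k)\in C_0,
\end{equation}
and the scattering transform is
\begin{equation}\label{def}
\FF[q](k)=\frac i{2\pi}\int_{\R^2}e_{-k}(z)\,q(z)\,\ol{u_1(z,k)}\,dz.
\end{equation}
To solve \eqref{scat} we use the real-linear operator
$\T^k_q[F]=\dbi[e_{-k}q\ol F]$. By \eqref{hls} and H\"older's inequality,
\begin{equation}\label{T}
\|\T^k_q[F]\|_4\le C\|q\|_2\|F\|_4.
\end{equation}
The substitution $u_1\pm u_2=1+w_{\pm q}$ decouples \eqref{scat} into
\begin{equation}\label{w}
(\I-\T^k_q)[w_q]=\T^k_q[1]
\end{equation}
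and the same equation for $-q$. It makes no difference whether we solve
\eqref{w} in $C_0$ or in $L^4$. Indeed, in either case
$q(1+\ol{w_q})\in L^4\cap L^{4/3}$, so that
$w_q=\T^k_q[1+w_q]$ belongs to both spaces. We will see in
Lemma~\ref{res} that $\I\pm\T^k_q$ are invertible on $L^4$. Thus the
scattering solutions exist and are unique, and they satisfy
\begin{equation}\label{int}
u_1=1+\T^k_q[u_2],\qquad u_2=\T^k_q[u_1].
\end{equation}

The rest of this section proves the identity of Beals and Coifman, and
plays no part in the Lipschitz estimate. We derive the classical
$\partial_k$-equation \cite{FA,BC} and integrate it over large discs, as
one does for a trace formula. The inversion theorem is not needed.

The map $k\mapsto e_{-k}q$ is smooth with values in $L^2\cap L^{4/3}$. By
\eqref{T} and \eqref{w}, the functions $u_1-1$ and $u_2$ are therefore
smooth in $k$ with values in $L^4$. The operator $\Sq=(\T^k_q)^2$ is
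complex-linear, and $\I-\Sq=(\I-\T^k_q)(\I+\T^k_q)$ is invertible on
$L^4$. Explicitly,
$$
\Sq[F]=\dbi\Big[\frac{q(z)}\pi\int_{\R^2}
\frac{e_k(\zeta-z)}{\ol z-\ol\zeta}\,\ol{q(\zeta)}F(\zeta)\,d\zeta\Big].
$$
Since $\partial_ke_k(\zeta-z)=\frac i2(\ol\zeta-\ol z)e_k(\zeta-z)$,
differentiation cancels the denominator, leaving
$$
(\partial_k\Sq)[F]=\Big(-\frac i{2\pi}\int_{\R^2}e_k\,\ol q\,F\Big)\,
\T^k_q[1].
$$
By \eqref{int} we have $u_1=1+\Sq[u_1]$ and $(\I-\Sq)[u_2]=\T^k_q[1]$.
Differentiating the first of these gives
$(\I-\Sq)[\partial_ku_1]=\ol{\FF[q]}\,\T^k_q[1]$, and comparing with the
second we find that $\partial_ku_1=\ol{\FF[q]}\,u_2$. Applying $\db$ and
using \eqref{scat}, this becomes
$\partial_k[e_{-k}q\,\ol{u_2}]=\ol{\FF[q]}\,e_{-k}q\,\ol{u_1}$, where the
derivative exists in $L^1(dz)$. Integration in $z$ yields
\begin{equation}\label{trace}
\partial_kA=|\FF[q]|^2,\qquad\text{where}\quad
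A(k)=\frac i{2\pi}\int_{\R^2}e_{-k}\,q\,\ol{u_2}\,dz.
\end{equation}

On the other hand, $\frac i2\ol k\,e_{-k}=-\partial_ze_{-k}$ and
$\partial_z\ol{u_2}=e_k\ol q\,u_1$, so one integration by parts gives
$$
\pi\ol kA(k)=\|q\|_2^2+E(k),\qquad
E(k)=\int_{\R^2}\Big(|q|^2(u_1-1)+e_{-k}(\partial_zq)\,\ol{u_2}\Big)dz.
$$
By \eqref{trace} and Green's formula,
$$
\int_{|k|<R}|\FF[q]|^2\,dk
=\frac12\int_0^{2\pi}Re^{-i\theta}A(Re^{i\theta})\,d\theta
=\|q\|_2^2+\frac1{2\pi}\int_0^{2\pi}E(Re^{i\theta})\,d\theta.
$$
We will see in \eqref{size} that $w_{\pm q}$, and hence $u_1-1$ and
$u_2$, belong to $\LL=L^4(\R^2\times\R^2)$. Then $E\in L^4(\R^2)$ by
H\"older's inequality, so its circular means tend to zero along some
sequence of radii $R\to\infty$. By monotone convergence we conclude that
\begin{equation}\label{planch}
\|\FF[q]\|_2=\|q\|_2.
\end{equation}

\section{Local Lipschitz continuity}

Fix $s\in(0,1)$ and let $p$ be as in \eqref{sup}, so that
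$\frac1{p'}=\frac12+\frac s4$. As $\|(1+|\cdot|)^{-s}\|_{4/s}\le C$,
H\"older's inequality bounds both $\|q\|_{p'}$ and $\|\widehat q\|_{p'}$
by $C\|q\|_{H^{s,s}}$. With the Hausdorff--Young inequality, this gives
\begin{equation}\label{emb}
\|q\|_p+\|q\|_{p'}\le C\|q\|_{H^{s,s}},
\end{equation}
which is the only estimate for $H^{s,s}$ that we will use.

The first lemma controls the right-hand side of \eqref{w}. The inequality
is a consequence of \cite[Corollary 2.2]{NRT}. We prove it instead in the
way that Lieb \cite{L} bounded ambiguity functions, with \eqref{hls} in
the role of Young's inequality; compare also the estimates in the
$k$-variable in \cite{BU}.

\begin{lem}\label{hy}
Let $F\in L^p\cap L^{p'}$. Then
$$
\big\|\dbi[e_{-k}F]\big\|_{\LL}+\big\|\di[e_{-k}F]\big\|_{\LL}
\le C\|F\|_2.
$$
\end{lem}

\begin{proof}
For fixed $z$, the function $k\mapsto\dbi[e_{-k}F](z)$ is the Fourier
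transform of $\zeta\mapsto2F(\zeta)/(z-\zeta)$. By the Hausdorff--Young
inequality,
$$
\int_{\R^2}\big|\dbi[e_{-k}F](z)\big|^4dk\le
C\Big(\int_{\R^2}\frac{|F(\zeta)|^{4/3}}{|z-\zeta|^{4/3}}\,d\zeta\Big)^3.
$$
By \eqref{hls} with $(\alpha,t,r)=(\frac23,\frac32,3)$, the integral in
$z$ of the right-hand side is at most
$C\||F|^{4/3}\|_{3/2}^3=C\|F\|_2^4$. The same argument applies to $\di$.
\end{proof}

The second lemma inverts the left-hand side of \eqref{w}. The integrating
factor in its proof is the one traditionally used to show that
$\I-\T^k_q$ is injective. We apply it to the inhomogeneous equation.

\begin{lem}\label{res}
Let $q\in H^{s,s}$ and $k\in\C$. Then $\I-\T^k_q$ is invertible on $L^4$,
and
$$
\big\|(\I-\T^k_q)^{-1}\big\|_{L^4\to L^4}\le Ce^{C\|q\|_{H^{s,s}}/s}.
$$
\end{lem}

\begin{proof}
Given $a\in L^p\cap L^{p'}$ and $G\in L^{4/3}$, write $\phi=\dbi a$ and
$y=\dbi G$. We claim that
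\begin{equation}\label{claim}
\|y\|_4\le Ce^{2\|\phi\|_\infty}\|G-ay\|_{4/3}.
\end{equation}
By \eqref{hls}, \eqref{sup} and the inclusion $L^p\cap L^{p'}\subset L^2$,
both sides are continuous in $(a,G)$, so we may suppose that
$a,G\in C_c^\infty$. Then $e^{-\phi}y$ is smooth and vanishes at
infinity, and $\db[e^{-\phi}y]=e^{-\phi}(G-ay)\in C_c^\infty$. Hence
\begin{equation}\label{factor}
y=e^{\phi}\,\dbi\big[e^{-\phi}(G-ay)\big],
\end{equation}
and \eqref{claim} follows from \eqref{hls}.

Now let $w\in L^4$ and $F=(\I-\T^k_q)[w]$. We take $G=e_{-k}q\ol w$, so
that $y=w-F$, and we choose
$$
a=e_{-k}\,q\,\ol y/y\quad\text{where }y\ne0,\qquad
a=0\quad\text{elsewhere}.
$$
Then $G-ay=e_{-k}q\ol F$. Moreover $|a|\le|q|$, so that
$\|\phi\|_\infty\le C\|q\|_{H^{s,s}}/s$ by \eqref{sup} and \eqref{emb}.
From \eqref{claim} and H\"older's inequality we obtain
$$
\|w\|_4\le\|F\|_4+Ce^{2\|\phi\|_\infty}\|q\|_2\|F\|_4
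\le N\big\|(\I-\T^k_q)[w]\big\|_4,
$$
where $N=Ce^{C\|q\|_{H^{s,s}}/s}$.

It remains to prove surjectivity. Replacing $q$ by $\tau q$, the same
inequality holds for $\I-\tau\T^k_q$, with the same $N$, for all
$\tau\in[0,1]$. If this operator is invertible at $\tau_0$, its inverse
has norm at most $N$, and by Neumann series it remains invertible
whenever $|\tau-\tau_0|\,N\|\T^k_q\|<1$. Starting from $\tau=0$, we reach
$\tau=1$ in finitely many steps.
\end{proof}

The theorem, which contains \eqref{afr}, now follows from H\"older's
inequality.

\begin{thm}\label{main}
Let $s\in(0,1)$. Then $\FF$ extends uniquely from the Schwartz class to a
continuous map from $H^{s,s}$ to $L^2$. For all $q,q_1,q_2\in H^{s,s}$ we
have $\|\FF[q]\|_2=\|q\|_2$ and
$$
\big\|\FF[q_2]-\FF[q_1]\big\|_2\le
Ce^{C\|q_1\|_{H^{s,s}}/s}\,e^{C\|q_2\|_{H^{s,s}}/s}\,\|q_2-q_1\|_2.
$$
\end{thm}

\begin{proof}
We begin with Schwartz potentials, and write $h=q_2-q_1$ and
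$$
K(q)=1+\sup_{k,\pm}\big\|(\I\pm\T^k_q)^{-1}\big\|_{L^4\to L^4}.
$$
Solving \eqref{w} for each $k$, and then taking the $L^4$-norm in $k$,
Lemma~\ref{hy} gives
\begin{equation}\label{size}
\|w_{\pm q}\|_{\LL}\le CK(q)\|q\|_2.
\end{equation}
Subtracting the equations \eqref{w} for $q_1$ and $q_2$, we find that
$$
(\I-\T^k_{q_1})[w_{q_2}-w_{q_1}]=\T^k_h[1]+\T^k_h[w_{q_2}],
$$
and likewise for $-q_1$ and $-q_2$. We estimate the first term on the
right by Lemma~\ref{hy}, and the second by \eqref{T} and \eqref{size}, to
get
\begin{equation}\label{diff}
\|w_{\pm q_2}-w_{\pm q_1}\|_{\LL}\le
CK(q_1)K(q_2)\big(1+\|q_2\|_2\big)\|h\|_2.
\end{equation}

Next, $\ol{u_1}=1+\di[e_k\ol q\,u_2]$ by \eqref{int}. We insert this in
\eqref{def} and use that $\int f\,\di g=-\int g\,\di f$ for
$f,g\in L^{4/3}$, which holds by \eqref{hls} and Fubini's theorem. The
result is
\begin{equation}\label{rep}
\FF[q]=i\widehat q-B[q,q,u_2],
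\end{equation}
where
$$
B[F,G,U](k)=\frac i{2\pi}\int_{\R^2}
\di[e_{-k}F](z)\,e_k(z)\,\ol{G(z)}\,U(z,k)\,dz.
$$
By H\"older's inequality in $z$ and then in $k$, followed by
Lemma~\ref{hy},
\begin{equation}\label{tri}
\begin{split}
\|B[F,G,U]\|_2&\le\big\|\di[e_{-k}F]\big\|_{\LL}\|G\|_2\|U\|_{\LL}\\
&\le C\|F\|_2\|G\|_2\|U\|_{\LL}.
\end{split}
\end{equation}
Let $U_j=\frac12(w_{q_j}-w_{-q_j})$ be the solution $u_2$ associated with
$q_j$. Then
$$
\FF[q_2]-\FF[q_1]=i\widehat h-B[h,q_2,U_2]-B[q_1,h,U_2]
-B[q_1,q_1,U_2-U_1],
$$
and so \eqref{size}, \eqref{diff} and \eqref{tri} yield
\begin{equation}\label{lip}
\big\|\FF[q_2]-\FF[q_1]\big\|_2\le
C\|q_2-q_1\|_2\prod_{j=1,2}K(q_j)\big(1+\|q_j\|_2\big)^2.
\end{equation}
By Lemma~\ref{res}, this is the stated estimate for Schwartz potentials.
These are dense in $H^{s,s}$, so $\FF$ has a unique continuous extension,
which inherits both the estimate and the identity \eqref{planch}.
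\end{proof}

\begin{rem}
A potential $q\in H^{s,s}$ need not be integrable, but the extension is
still given by \eqref{def}, read as the $L^2$-limit of the integrals over
$|z|<R$. To see this, take $r=8/s$. By \eqref{hls}, \eqref{sup} and
\eqref{emb}, we have $\T^k_q[1]\in L^r$, and \eqref{w} has the same
solutions in $C_0$ as in $L^r$. The proof of Lemma~\ref{res} works with
$(r,\frac{2r}{r+2})$ in place of $(4,\frac43)$, with constants depending
on $r$, and so it also gives invertibility on $L^r$ and on $L^4\cap L^r$.
Thus \eqref{scat} is uniquely solvable for every $k$, and
$w_{\pm q}(\cdot,k)\in L^4$ whenever $\T^k_q[1]\in L^4$. By
Lemma~\ref{hy} this is so for almost every $k$. The proofs of
\eqref{size} and \eqref{diff} now apply throughout $H^{s,s}$, and
\eqref{rep} extends by continuity. Finally, with
$q_R=q\mathbf 1_{|z|<R}$, the truncated integral equals
$i\widehat{q_R}-B[q_R,q,u_2]$, which tends to $\FF[q]$ in $L^2$ by
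\eqref{tri}.
\end{rem}

\section{Square-integrable potentials}

In the proof of Theorem~\ref{main}, the $H^{s,s}$-norm served only to
bound $\phi$ in \eqref{factor}. The $L^2$-norm of $a$ does not control
$\|\phi\|_\infty$, but it does control $\|\nabla\phi\|_2=2\|a\|_2$, and
this is enough. For earlier work on the similarity principle with
$L^2$-coefficients, see Baratchart, Borichev and Chaabi \cite{BBC}.

We write $\langle F\rangle_D$ for the mean of $F$ over a disc $D$.
Trudinger's inequality (\cite{Tr}, or \cite[Lemmas 7.13 and 7.16]{GT})
states that
\begin{equation}\label{tru}
\Big\langle\exp\big(c\,\lambda^{-2}|\psi-\langle\psi\rangle_D|^2\big)
\Big\rangle_D\le C
\qquad\text{whenever}\quad\|\nabla\psi\|_{L^2(D)}\le\lambda.
\end{equation}
We also use that the Hardy--Littlewood maximal operator $M$ is bounded on
$L^t$ for $t>1$; see \cite[Chapter I]{St}. In view of \eqref{tru}, the
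next lemma is a quantitative instance of the weighted inequality of
Muckenhoupt and Wheeden \cite{MW}. We prove it directly, using Hedberg's
splitting of scales \cite{H}.

\begin{lem}\label{weight}
Let $a\in C_c^\infty$ and $\phi=\dbi a$. Then
$$
\big\|e^{\phi}\,\dbi[e^{-\phi}F]\big\|_4\le Ce^{C\|a\|_2^2}\|F\|_{4/3}.
$$
\end{lem}

\begin{proof}
Let $\psi=\operatorname{Re}\phi$ and $\lambda=2\|a\|_2$, which we may
suppose is positive. As $6|t|\le c\lambda^{-2}t^2+9\lambda^2/c$, it
follows from \eqref{tru} that, for every disc $D$,
\begin{equation}\label{ap}
\langle e^{6\psi}\rangle_D^{1/6}\langle e^{-6\psi}\rangle_D^{1/6}
\le\big\langle e^{6|\psi-\langle\psi\rangle_D|}\big\rangle_D^{1/3}
\le Ce^{C\|a\|_2^2}=:W.
\end{equation}
Normalise $\|F\|_{4/3}=1$, test against $G$ with $\|G\|_{4/3}=1$, and set
$H=|F|+|G|$. It suffices to prove that
$$
\Lambda:=\iint\frac{e^{\psi(z)}H(z)\,e^{-\psi(\zeta)}H(\zeta)}
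{|z-\zeta|}\,dz\,d\zeta\le CW.
$$
If $\rho\ge2|z-\zeta|$ and $|x-z|<\rho/2$, then the disc $D=D(x,\rho)$
contains both $z$ and $\zeta$. Therefore
$$
\frac1{|z-\zeta|}\le C\int_{\R^2}\int_0^\infty
\frac{\mathbf 1_D(z)\mathbf 1_D(\zeta)}{|D|^2}\,d\rho\,dx,
$$
and by H\"older's inequality and \eqref{ap},
$$
\Lambda\le C\int_{\R^2}\int_0^\infty
\langle e^\psi H\rangle_D\langle e^{-\psi}H\rangle_D\,d\rho\,dx
\le CW\int_{\R^2}\int_0^\infty\langle H^{6/5}\rangle_D^{5/3}\,d\rho\,dx.
$$
Write $m=(M[H^{6/5}])^{5/6}$. The last integrand is at most $m(x)^2$, and
it is also at most $\langle H^{4/3}\rangle_D^{3/2}\le C\rho^{-3}$. Using
the first bound for $\rho<m(x)^{-2/3}$ and the second otherwise, we
obtain
$$
\Lambda\le CW\int_{\R^2}m^{4/3}
=CW\int_{\R^2}\big(M[H^{6/5}]\big)^{10/9}
\le CW\int_{\R^2}H^{4/3}\le CW,
$$
as required.
\end{proof}

Apart from the form of the constant, the following result is part of
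\cite[Theorem 1.2]{NRT}.

\begin{thm}\label{L2}
The transform $\FF$ extends uniquely to a continuous map from $L^2$ to
$L^2$. For all $q,q_1,q_2\in L^2$ we have $\|\FF[q]\|_2=\|q\|_2$ and
$$
\big\|\FF[q_2]-\FF[q_1]\big\|_2\le
Ce^{C\|q_1\|_2^2}\,e^{C\|q_2\|_2^2}\,\|q_2-q_1\|_2.
$$
\end{thm}

\begin{proof}
Applying Lemma~\ref{weight} to \eqref{factor}, we obtain \eqref{claim}
with $e^{C\|a\|_2^2}$ in place of $e^{2\|\phi\|_\infty}$. This holds
first for $a,G\in C_c^\infty$, and then by continuity for all $a\in L^2$
and $G\in L^{4/3}$. The rest of the proof of Lemma~\ref{res}, in which
$|a|\le|q|$, now gives
\begin{equation}\label{K}
K(q)\le Ce^{C\|q\|_2^2},\qquad q\in L^2.
\end{equation}
We substitute this in \eqref{lip}, and extend the resulting estimate and
\eqref{planch} from the Schwartz class by density.
\end{proof}

\begin{rem}
The resolvent bound \eqref{K} is sharp up to the value of $C$. For
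$L\ge1$, take Moser's function $\psi=\min\{\log^+\frac1{|z|},L\}$ and
$q=\db\psi$, so that $\|q\|_2^2=\pi L/2$. Then $w=e^\psi-1$ satisfies
$(\I-\T^0_q)[w]=\psi$. As $\|\psi\|_4\le C$ and $\|w\|_4\ge ce^{L/2}$, we
see that $K(q)\ge ce^{\|q\|_2^2/\pi}$. We do not claim that the Lipschitz
constant of $\FF$ must grow at this rate.
\end{rem}

\end{document}
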